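\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{^{\top}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Every Semidefinite Program Is a Zero-Sum Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Zero-sum semidefinite games are solved by semidefinite programs. The known
converse needs a constraint qualification and a bound on the size of a
solution. We remove both. A single game of polynomial size, with payoffs that
are affine functions of the real data, solves any semidefinite program
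completely. Every min-max strategy gives the optimal value and an optimal
solution of maximum rank, or certifies infeasibility, unboundedness, or
non-attainment. A single game also solves the feasibility problem for any
closed convex cone defined by rational polynomial inequalities, whereas no
such game exists for a certain closed convex cone in~$\R^4$.
\end{abstract}

\section{Introduction and summary}

A zero-sum game is a particularly well-behaved convex optimization problem.
Both players have optimal strategies, and these guarantee the same value. A
general convex program may be infeasible or unbounded, fail to attain its
optimum, or have a duality gap. Can it nevertheless be solved by solving a
game?

For a linear program (LP), Dantzig \cite{Dantzig} proposed a matrix game with
a distinguished pure strategy. An optimal strategy that gives it probability
$t>0$ yields, after division by~$t$, a solution of the LP. The difficulty is
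that other optimal strategies may have $t=0$ and say nothing. Adler
\cite{Adler}, Brooks and Reny \cite{BR}, and von Stengel \cite{vS} exclude
them with a bound $M$ on the size of a solution. For rational data, $M$ comes
from the encoding length. For real data, Adler and von Stengel \cite{AvS} know
no efficient way to find $M$ short of solving the LP, and use a sequence of
games instead.

For a semidefinite program (SDP), the corresponding games are played with
density matrices in place of probability vectors. Ickstadt, Theobald, and
Tsigaridas \cite{ITT} carried over Dantzig's construction, including its
uninformative case. Elliott, Ickstadt, Theobald, and Tsigaridas \cite{EITT}
then carried over the game of von Stengel. Two restrictions remain. First, the
SDP and its dual must have optimal solutions of equal value, or one of them a
strictly unbounded direction. Second, the bound $M$ is still needed, and even
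for rational data it can now have exponentially many digits.

We show that the equivalence holds without either restriction. There are two
main results.

The first, Theorem~\ref{t-chain} in Section~\ref{s-chain}, replaces the
bound~$M$. Suppose that a game depends on $d$ real parameters and that
\textit{some} optimal strategy always has $t>0$. Take $d+1$ copies of the
game. In each copy allow an error, and require $t$ to be at least a fixed
power of the error in the previous copy. The theorem states that the last
error can be made zero. The first copy without error then has $t>0$, however
the copies are played. The reason is that each unavoidable error reveals a new
order of magnitude in the parameters, and $d$ numbers cannot produce more than
$d$ of these.

The second, Theorem~\ref{t-main} in Section~\ref{s-game}, is the equivalence
itself. For given dimensions we construct one semidefinite game of polynomial
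size, into which the data of the SDP are substituted. \textit{Every} min-max
strategy determines whether the SDP is infeasible, unbounded, or has a finite
value. In the last case it contains that value, and an optimal solution of
maximum rank if there is an optimal solution at all. All negative answers come
with certificates. If only the \textit{values} of games are available, then
feasibility is decided by polynomially many games that are specified in
advance (Theorem~\ref{t-value}).

Section~\ref{s-sdp} introduces SDPs and games. Section~\ref{s-tucker} derives
the exact duality theory of Ramana \cite{Ramana} from the minimax theorem, in
a form that parallels the Theorem of Tucker \cite{Tucker}.
Section~\ref{s-limits} explains why many copies are needed. If payoffs depend
continuously on the data, then no fixed number of sign tests, such as
Dantzig's test of~$t$, decides feasibility in all dimensions. For a certain
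cone in~$\R^4$, no finite number does. Section~\ref{s-related} compares our
results with earlier work. The last Section~\ref{s-cones} extends the
equivalence to semialgebraic cones.

\section{Semidefinite programs and the minimax theorem}
\label{s-sdp}

We write $[n]=\{1,\ldots,n\}$, and $\|\cdot\|$ is the maximum norm. For real
symmetric matrices, $\ip AX=\tr(AX)$, and $X\succeq0$ and $X\succ0$ mean
positive semidefinite and positive definite. If $X,U\succeq0$ and $\ip XU=0$,
then $XU=0$. Symmetric $n\times n$ matrices $A_1,\ldots,A_m$ define the linear
maps
\[
\A X=(\ip{A_1}X,\ldots,\ip{A_m}X)\T,\qquad
\A\T y=\textstyle\sum_{i\in[m]}y_iA_i\,.
\]
An SDP is the problem
\begin{equation}\label{P}
\text{maximize } \ip CX\quad\text{subject to}\quad \A X=b,\quad X\succeq0,
\end{equation}
and its \textit{value} is the supremum of the objective function. Its
\textit{data} are the entries of $A_1,\ldots,A_m,b,C$. After dividing them by
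a common positive number, we assume that they lie in $[-1,1]$.

A vector $y$ with $\A\T y\succeq0$ and $b\T y=-1$ is a \textit{Farkas
certificate} of infeasibility. An infeasible SDP that has none is
\textit{weakly infeasible}, as with the constraints $X_{11}=0$, $X_{12}=1$.
Maximizing $-X_{11}$ subject to $X_{12}=1$ shows that a finite value need not
be attained.

A \textit{semidefinite system} consists of linear equations and linear matrix
or scalar inequalities. It is brought into the form of the constraints in
(\ref{P}) by introducing slack variables, writing free variables as
differences of nonnegative ones, and placing all variables as diagonal blocks
of one matrix. Entries outside these blocks occur in no equation and can be
ignored.

We use the minimax theorem for a bilinear payoff on two nonempty compact
convex sets in finite dimension. It states that the minimizer has a
\textit{min-max strategy} and the maximizer a \textit{max-min strategy} that
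guarantee the same payoff, the \textit{value} of the game. In a
\textit{semidefinite game} \cite{ITT}, the strategies are \textit{density
matrices}, which are positive semidefinite and have trace one. The minimizer
chooses $Z$, the maximizer chooses $Y$, and the payoff is $\ip Y{\Phi(Z)}$ for
a linear map $\Phi$ between spaces of symmetric matrices. The best payoff
against $Z$ is the largest eigenvalue of $\Phi(Z)$. Hence, the min-max
strategies are the solutions of
\begin{equation}\label{minmax}
\text{minimize } v\quad\text{subject to}\quad
\Phi(Z)\preceq vI,\quad \tr Z=1,\quad Z\succeq0 .
\end{equation}
This is the easy direction of the equivalence. Multiples of the identity
matrix are strictly feasible for (\ref{minmax}) with large~$v$, and similarly
for its dual, which is the problem of the maximizer.

The following is the matrix version of the Theorem of Stiemke.

\begin{proposition}\label{p-stiemke}
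Either $\A X=0$ for some $X\succ0$, or $\A\T y$ is positive semidefinite and
nonzero for some~$y$, but not both.
\end{proposition}

\begin{proof}
Both together would give $0=\ip{\A\T y}X>0$. Let $B_1,\ldots,B_k$ span the
null space of~$\A$. Let the maximizer choose $w\in[-1,1]^k$ and the minimizer
a density matrix $Z$, with payoff $\ip Z{\sum_iw_iB_i}$. If the value is
positive, then a max-min strategy gives $\sum_iw_iB_i\succ0$. Otherwise, a
min-max strategy $Z$ is orthogonal to the null space and therefore of the form
$\A\T y$.
\end{proof}

\section{The theorems of Tucker and Ramana}
\label{s-tucker}

This section restates results of Ramana \cite{Ramana}. The proofs use the
facial reduction of Borwein and Wolkowicz \cite{BW}, as in \cite{RTW,LP}.

A \textit{reducing sequence} for $\A$ consists of vectors $y_j\in\R^m$ and
$n\times n$ matrices $U_j,V_j,W_j$ such that, with $W_0=0$,
\begin{equation}\label{red}
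\A\T y_j=U_j+W_{j-1}+W_{j-1}\T,\qquad
\begin{bmatrix}U_j&W_j\\W_j\T&V_j\end{bmatrix}\succeq0
\qquad(j\in[n]).
\end{equation}
Given $U_j\succeq0$, a suitable $V_j$ exists if and only if the range of $W_j$
is contained in the range of~$U_j$. The next proposition is the counterpart of
Tucker's Theorem, with maximum rank in place of maximum support.

\begin{proposition}\label{p-tucker}
Let $S$ be the set of all $X'\succeq0$ with $\A X'=0$.
\begin{itemize}
\item[\rm(a)] Every reducing sequence fulfills $X'U_n=0$ and $X'W_n=0$ for all
$X'\in S$.
\item[\rm(b)] There are a reducing sequence, a matrix $X$, and $t>0$ with
\begin{equation}\label{tuck}
\A X=0,\qquad X\succeq0,\qquad X+U_n\succeq tI .
\end{equation}
\item[\rm(c)] Whenever $(\ref{red})$ and $(\ref{tuck})$ hold with $t>0$, the
range of $X$ is the null space of~$U_n$, and every $X'\in S$ fulfills
$X'\preceq\gamma X$ for some $\gamma>0$.
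\end{itemize}
\end{proposition}

\begin{proof}
If $X'W_{j-1}=0$, then $0=\ip{\A\T y_j}{X'}=\ip{U_j}{X'}$. Hence $X'U_j=0$ and
therefore $X'W_j=0$. This shows (a) by induction. In (c), we have $XU_n=0$ and
$X+U_n\succ0$, so the range of $X$ is the null space of~$U_n$. By (a), it
contains the range of~$X'$, which gives $X'\preceq\gamma X$.

For (b), start with $U_0=0$. Given $U_{j-1}\succeq0$, let the columns of $Q$
be an orthonormal basis of its null space, and let $\Pi=QQ\T$. If some
$X\in S$ has that null space as its range, let $y_j=0$. Otherwise,
Proposition~\ref{p-stiemke} for the matrices $Q\T A_iQ$ gives $y_j$ such that
$Q\T(\A\T y_j)Q$ is positive semidefinite and nonzero. In both cases let
$F=\A\T y_j$ and
\[
U_j=U_{j-1}+\Pi F\Pi,\qquad
W_{j-1}=\tfrac12(I-\Pi)F(I+\Pi)-\tfrac12U_{j-1}\,.
\]
Then $U_j\succeq0$, the equation in (\ref{red}) holds, and the range of
$W_{j-1}$ lies in that of $U_{j-1}$. In particular $W_0=0$. Finally, let
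$W_n=0$. Once the first case occurs, $U_j$ no longer changes, and the
corresponding $X$ fulfills $X+U_n\succ0$. If it never occurs, then the rank of
$U_j$ increases $n$ times, and we take $X=0$.
\end{proof}

To \textit{homogenize} the constraints of (\ref{P}), let $\hat\A$ be given by
the matrices $\hat A_i=\diag(A_i,-b_i)$ of order $n+1$. If $\hat X$ has
diagonal blocks $X$ and $\tau\in\R$, then $\hat\A\hat X=0$ states
$\A X=\tau b$. The \textit{exact dual} of (\ref{P}) is to minimize $\theta$
over all $\theta$, $y$, and reducing sequences for $\hat\A$, subject to
\begin{equation}\label{ram}
\diag(-C,\theta)+\hat\A\T y+W_{n+1}+W_{n+1}\T\succeq0 .
\end{equation}
This is an SDP of polynomial size whose coefficients are affine functions of
the data of~(\ref{P}).

\begin{proposition}\label{p-ramana}
If $X$ is feasible for $(\ref{P})$ and $\theta$ for its exact dual, then
$\ip CX\le\theta$. If $(\ref{P})$ is feasible and has finite value $\theta^*$,
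then the exact dual has a feasible solution with $\theta=\theta^*$.
\end{proposition}

\begin{proof}
For the first claim, take the inner product of (\ref{ram}) with $\diag(X,1)$
and use Proposition~\ref{p-tucker}(a).

For the second, let $\hat C=\diag(-C,\theta^*)$. Then
$\ip{\hat C}{\hat X}\ge0$ whenever $\hat\A\hat X=0$ and $\hat X\succeq0$. For
$\tau>0$ this follows by scaling. For $\tau=0$ it holds because any positive
multiple of $X$ can be added to a feasible solution. Apply
Proposition~\ref{p-tucker}(b) to $\hat\A$, and define $Q$ and $\Pi$ as above
for the null space of $U_{n+1}$. No positive definite matrix is orthogonal to
$\diag(Q\T\hat CQ,1)$ and to all $\diag(Q\T\hat A_iQ,0)$. By
Proposition~\ref{p-stiemke}, there are $\lambda$ and $y$ such that
\[
\diag\bigl(Q\T(\lambda\hat C+\hat\A\T y)Q,\ \lambda\bigr)
\]
is positive semidefinite and nonzero. By Proposition~\ref{p-tucker}(c), some
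positive definite matrix is orthogonal to all $Q\T\hat A_iQ$, which excludes
$\lambda=0$. So we can assume $\lambda=1$. With $F=\hat C+\hat\A\T y$, replace
$W_{n+1}$ by $-\frac12(I-\Pi)F(I+\Pi)$ and adjust $V_{n+1}$. Neither occurs in
the equations of the reducing sequence. The left-hand side of (\ref{ram}) is
then $\Pi F\Pi\succeq0$.
\end{proof}

\section{The limits of Dantzig's approach}
\label{s-limits}

Consider feasibility problems that depend on a data vector~$a$. A
\textit{continuous game} for them has fixed compact convex strategy sets and a
bilinear payoff that depends continuously on~$a$. A \textit{test} is a
continuous real function of $a$ and the two strategies, for example a
coordinate, a slack, or the payoff. We say that $k$ tests \textit{decide}
feasibility if their signs, at any pair of optimal strategies, determine
whether the problem is feasible.

\begin{proposition}\label{p-lower}
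{\rm(a)} There is a family of LPs with $n$ nonnegative variables and $2n$
varying data entries for which no continuous game decides feasibility with
fewer than $2n$ tests.

{\rm(b)} There is a closed convex cone $K\subseteq\R^4$ such that no
continuous game decides feasibility of $Ax=b$, $x\in K$, with three equations,
with finitely many tests.
\end{proposition}

\begin{proof}
Let $T_0,\ldots,T_q$ be nonempty sets of data whose problems are alternately
all infeasible and all feasible, with $T_j$ contained in the closure of
$T_{j+1}$. We show that $q$ tests are needed. Let $c(a)$ be the least number
of nonzero tests at an optimal strategy pair for~$a$. Given $a\in T_j$, take a
sequence in $T_{j+1}$ that converges to~$a$, together with optimal pairs that
attain these least numbers. A subsequence of the pairs converges, and the
limit is optimal for~$a$. Each test that is nonzero in the limit eventually
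has that sign along the subsequence. Because the answers differ, some further
test is nonzero there. Hence, $c(a')>c(a)$ for some $a'\in T_{j+1}$, and the
claim follows by induction.

For (a), consider $a\in[0,1]^{2n}$ and the constraints $x\ge0$ and
\[
a_1x_1=1,\qquad a_{2i}\,x_i=a_{2i+1}\,x_{i+1}\quad(i\in[n-1]),\qquad
a_{2n}\,x_n=0 .
\]
For $0\le j\le2n$, let $T_j$ contain those $a$ with exactly the first $j$
entries positive. The constraints are then feasible if and only if $j$ is odd.

For (b), let $u_1,u_2,\ldots$ be dense in the unit circle, and let $K$ be the
closed convex cone generated by the points $(u_j,j,1)$. For $u$ on the circle,
consider the constraints $x\in K$, $(x_1,x_2)=u$, $x_4=1$. They are feasible
if $u$ is one of the~$u_j$. If not, then for any positive integer $J$ we have
$\varepsilon=\min_{j\le J}(1-u\T u_j)>0$. The linear inequality
\[
\bigl(x_4-u\T(x_1,x_2)\bigr)J/\varepsilon+x_3\ \ge\ Jx_4
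\]
holds for all generators and hence on~$K$. A feasible $x$ would therefore have
$x_3\ge J$ for all~$J$. So the feasible and the infeasible $u$ are both dense
in the circle, and we can alternate between these two sets indefinitely.
\end{proof}

The games in \cite{BR,vS,EITT} manage with one test because their bound $M$ is
not a continuous function of the data. By (a), a game that is affine in the
data needs a growing number of tests. By (b), convexity alone cannot prove
that such a game exists.

\section{From some optimal strategy to every optimal strategy}
\label{s-chain}

Call a polynomial \textit{$D$-bounded} if it has degree at most $D$ and
integer coefficients whose absolute values sum to at most~$2^D$. A set has
\textit{complexity} at most $D$ if it is defined by a Boolean combination of
at most $D$ inequalities $P\ge0$ with $D$-bounded polynomials~$P$. Throughout,
$D\ge2$ is an integer, and \textit{semialgebraic} means of finite complexity,
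hence defined over the rationals. We use quantifier elimination in the
following weak form of \cite[Theorem~14.16]{BPR}.

\begin{theorem}[Basu, Pollack, and Roy]\label{t-qe}
There is an absolute constant $c$ such that any set obtained by at most two
blocks of quantifiers from a subset of $\R^v$ of complexity at most $D$ has
complexity at most $D^{cv^3}$.
\end{theorem}

Let $\Omega\subseteq[-1,1]^\nu$ and $\Theta\subseteq[-1,1]^\mu$ be compact
convex sets that contain the origin. Write $t(z)$ for the first coordinate of
$z\in\Omega$, and assume that it has maximum~$1$ on~$\Omega$. Let $d\ge1$, and
let $g_a(w,z)$ be bilinear in $w$ and $z$ and affine in $a\in[-1,1]^d$. Define
the \textit{error} of $z$ as
\[
R_a(z)=\max_{w\in\Theta}\,g_a(w,z)\ \ge\ 0 .
\]
The game with payoff $g_a$ has value zero, and its min-max strategies are the
points of $\Omega$ with error zero.

\begin{theorem}\label{t-chain}
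There is a polynomial $\pi$ with the following property. Let $\Omega$ and
$\Theta$ have complexity at most $D_0$, let $g$ be $D_0$-bounded as a
polynomial in $a,w,z$, and let $N=2^p$ for an integer
$p\ge\pi(d+\mu+\nu+\log D_0)$. Suppose that for every $a\in[-1,1]^d$ some
$z\in\Omega$ fulfills $R_a(z)=0$ and $t(z)>0$. Then for every $a\in[-1,1]^d$
there are $z_1,\ldots,z_{d+1}\in\Omega$ and $r_1,\ldots,r_d\in[0,\frac12]$
such that, with $r_0=\frac12$ and $r_{d+1}=0$,
\begin{equation}\label{chain}
t(z_i)\ge r_{i-1}^N,\qquad R_a(z_i)\le r_i\qquad(i\in[d+1]).
\end{equation}
\end{theorem}

The constraints (\ref{chain}) are convex. In \textit{any} solution, the least
$i$ with $r_i=0$ gives $R_a(z_i)=0$ and $t(z_i)>0$.

As an illustration, take the single equation $ax=1$. Homogenized and combined
with its alternative, it becomes $ax=\tau$, $ay=0$, with bounded variables,
$\tau,y\ge0$, and $t=\tau+y$. Suppose the first copy demands $t\ge\delta$ for
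a small~$\delta$. This is possible without error if $a=0$ or if $|a|$ is not
too small. If $0<|a|\ll\delta$, then the best choice is $y\approx\delta$, with
an error of about $|a|\delta$. This error measures~$|a|$. The second copy
therefore demands so little of $t$ that the exact solution is admitted.

The proof uses three lemmas. The first is Cauchy's bound on roots.

\begin{lemma}\label{l-coeff}
Let $T\subseteq[-1,1]^d$ and $\varphi\colon T\to(0,1]$, and let
$\{(a,u)\mid a\in T,\ 0\le u\le\varphi(a)\}$ have complexity at most~$D$. Then
there is a set $\F$ of at most $D(D+1)$ polynomials in~$a$, all $D$-bounded,
such that for each $a\in T$ some $f\in\F$ fulfills
$0<|f(a)|\le2^D\varphi(a)$.
\end{lemma}

\begin{proof}
Write each defining polynomial as $P(a,u)=\sum_jf_j(a)u^j$, and let $\F$
consist of all these~$f_j$. For fixed $a\in T$, membership in the set changes
at $u=\varphi(a)$. So $\varphi(a)$ is a root of some $P(a,\cdot)$ that is not
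identically zero. For the least $i$ with $f_i(a)\ne0$ we obtain
$f_i(a)=-\sum_{j>i}f_j(a)\varphi(a)^{j-i}$, where $\sum_j|f_j(a)|\le2^D$.
\end{proof}

The second is an effective \L ojasiewicz inequality, as in \cite{Solerno,BM}.

\begin{lemma}\label{l-loj}
For given $d$ and $D$ there is an integer $G\ge1$, with $\log G$ bounded by a
polynomial in $d$ and $\log D$, such that the following holds. Let $\F_0$ be a
set of at most $D(D+1)$ polynomials in $d$ variables, all $D$-bounded. Let
$0<\eta\le\frac12$ and $a\in[-1,1]^d$, with $|f(a)|<\eta^G$ for all
$f\in\F_0$. Then $\F_0$ has a common zero $a'\in[-1,1]^d$ with
$\|a-a'\|<\eta$.
\end{lemma}

\begin{proof}
For $0<\eta\le1$, consider the points $a$ of the cube for which no such $a'$
exists. They form a compact set on which $\max_{f\in\F_0}|f(a)|$ is positive.
Let $\varphi(\eta)$ be the largest number in $(0,1]$ that is a lower bound for
this maximum on that set. Then $\varphi$ is nondecreasing. The condition
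$0\le u\le\varphi(\eta)$ is expressed with the two quantifier blocks
$\forall a\,\exists a'$. By Theorem~\ref{t-qe}, it defines a set of complexity
at most~$E$, where $E$ depends only on $d$ and $D$, and $\log E$ is
polynomially bounded.

By Lemma~\ref{l-coeff}, $2^E\varphi(\eta)\ge|f(\eta)|$ for some nonzero
$E$-bounded polynomial $f$ in one variable. If $\eta\le2^{-E-1}$, then the
lowest term of $f$ dominates and $|f(\eta)|\ge\eta^E/2$, so that
$\varphi(\eta)\ge\eta^{E+1}$. For any $\eta\le\frac12$ it follows that
$\varphi(\eta)\ge\varphi(\eta^{E+1})\ge\eta^G$ with $G=(E+1)^2$.
\end{proof}

The third says that $d$ numbers produce at most $d$ widely separated orders of
magnitude.

\begin{lemma}\label{l-scales}
Let $e=((d+1)D)^d+1$, $J=e^{d+1}$, and $H=2J^2$. Let $f_1,\ldots,f_{d+1}$ be
$D$-bounded polynomials in $d$ variables, let $a\in\R^d$, and let
$x_0=\frac12$ and $x_i=|f_i(a)|$. Then it is impossible that
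$0<x_i\le x_{i-1}^H$ for all $i\in[d+1]$.
\end{lemma}

\begin{proof}
Consider the $J$ products $f^\alpha=f_1^{\alpha_1}\cdots
f_{d+1}^{\alpha_{d+1}}$ with $0\le\alpha_i<e$. Their degrees are less than
$(d+1)De$, so they lie in a space of dimension at most $((d+1)De)^d<J$.
Because $(d+1)De<e^2\le J$, the absolute values of the coefficients of each
product sum to at most~$2^J$. By Cramer's rule, there is a relation
$\sum_\alpha c_\alpha f^\alpha=0$ with integers $c_\alpha$, not all zero, and
$|c_\alpha|\le2^{J^2}$.

Suppose that $0<x_i\le x_{i-1}^H$ for all~$i$. Choose $\alpha$ with
$c_\alpha\ne0$ such that $(\alpha_{d+1},\ldots,\alpha_1)$ is lexicographically
least. For any other $\beta$ with $c_\beta\ne0$, let $i$ be the largest index
with $\beta_i\ne\alpha_i$. Then $\beta_i>\alpha_i$, and since
$x_0>x_1>\cdots$,
\[
\frac{|f^\beta(a)|}{|f^\alpha(a)|}\ \le\ \frac{x_i}{(x_1\cdots x_{i-1})^e}
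\ \le\ x_{i-1}^{H-de}\ \le\ 2^{J-H}.
\]
The relation now gives $1\le|c_\alpha|\le J\,2^{J^2}2^{J-H}<1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-chain}]
For $a\in[-1,1]^d$ and $0\le\delta\le1$, let
\begin{align*}
\sigma(a)&=\max\,\{t(z)\mid z\in\Omega,\ R_a(z)=0\},\\
\rho(a,\delta)&=\min\,\{R_a(z)\mid z\in\Omega,\ t(z)\ge\delta\}.
\end{align*}
By assumption $0<\sigma(a)\le1$. Moreover, $\rho(a,\delta)=0$ if and only if
$\delta\le\sigma(a)$. This condition is expressed with the quantifier blocks
$\exists z\,\forall w$. By Theorem~\ref{t-qe}, it defines a set of complexity
at most $D$, for some $D\ge D_0$ with $\log D$ bounded by a polynomial in
$d+\mu+\nu+\log D_0$. Take $\F$ from Lemma~\ref{l-coeff} for
$\varphi=\sigma$, and $G$ and $H$ from Lemmas \ref{l-loj} and~\ref{l-scales}.
Choose $\pi$ so that $N\ge4GH$, which implies $N\ge4D$.

Because $g$ is $D$-bounded and affine in~$a$,
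\begin{equation}\label{lip}
\rho(a,\delta)\le2^D\delta,\qquad
|\rho(a,\delta)-\rho(a',\delta)|\le2^D\|a-a'\|,
\end{equation}
where the first inequality uses the point $\delta z$ for some $z\in\Omega$
with $t(z)=1$.

We claim that an unavoidable error is visible in~$\F$: If
$0<\delta\le2^{-4D}$ and $r=\rho(a,\delta)>0$, then
\begin{equation}\label{visible}
r^{2G}\le|f(a)|\le\delta^{1/2}\qquad\text{for some }f\in\F .
\end{equation}
Note that $r\le2^D\delta\le2^{-3D}$. Let $\F_0$ be the set of $f\in\F$ with
$|f(a)|<r^{2G}$. By Lemma~\ref{l-loj} with $\eta=r^2$, these polynomials have
a common zero $a'$ in the cube with $\|a-a'\|<r^2$. By (\ref{lip}),
$\rho(a',\delta)\ge r-2^Dr^2>0$, so $\sigma(a')<\delta$. Hence, some $f\in\F$
fulfills $0<|f(a')|\le2^D\delta$. This $f$ is not in $\F_0$, which is the left
inequality in (\ref{visible}). On the cube, $f$ has Lipschitz constant at most
$D2^D\le2^{2D}$. Therefore
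\[
|f(a)|\ \le\ 2^D\delta+2^{2D}r^2\ \le\ 2^D\delta+2^{4D}\delta^2
\ \le\ 2^{2D}\delta\ \le\ \delta^{1/2},
\]
which proves the claim.

Now let $r_0=\frac12$ and $r_i=\rho(a,r_{i-1}^N)$ for $i\in[d+1]$, with the
minimum attained at~$z_i$. By induction, $r_{i-1}^N\le2^{-4D}$ and
$r_i\le\frac12$, and (\ref{chain}) holds. It remains to show $r_{d+1}=0$.
Otherwise all $r_i$ are positive, because $\rho(a,0)=0$. By (\ref{visible}),
there are $f_i\in\F$ such that the numbers $x_i=|f_i(a)|$, with
$x_0=\frac12\ge r_0^{2G}$, fulfill
\[
0<r_i^{2G}\le x_i\le r_{i-1}^{N/2}\le\bigl(r_{i-1}^{2G}\bigr)^H\le x_{i-1}^H
\qquad(i\in[d+1]).
\]
This contradicts Lemma~\ref{l-scales}.
\end{proof}

\section{A game for every semidefinite program}
\label{s-game}

\begin{theorem}\label{t-main}
Given $m$ and $n$, one can construct in time polynomial in $m$ and $n$ a
zero-sum semidefinite game whose payoff coefficients are affine functions,
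with rational coefficients, of the data of $(\ref{P})$. For all real data in
$[-1,1]$, the game has value zero, and every min-max strategy gives the
following.
\begin{itemize}
\item[\rm(a)] A feasible solution of maximum rank, or a certificate of
infeasibility. In the latter case it also gives a Farkas certificate, or
certifies that the infeasibility is weak.
\item[\rm(b)] If $(\ref{P})$ is feasible: its finite value, or a certificate
that it is unbounded.
\item[\rm(c)] If the value is finite: an optimal solution of maximum rank, or
a certificate that the value is not attained.
\end{itemize}
The case is identified by testing diagonal entries of the strategy for zero.
Each number in the answer is an entry of the strategy or a difference of two
entries, divided by a positive entry.
\end{theorem}

The game has the same size for all data. Apart from the scaling into $[-1,1]$,
its construction does not inspect them. Together with (\ref{minmax}), the
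theorem shows that SDPs and zero-sum semidefinite games are equivalent under
strongly polynomial reductions that use a single instance.

We derive Theorem~\ref{t-main} from a game for the homogeneous problem in
Proposition~\ref{p-tucker}. Let $a\in[-1,1]^d$ list the entries of
$A_1,\ldots,A_m$ on and above the diagonal, so that $d=mn(n+1)/2$. As in
Section~\ref{s-sdp}, write the system (\ref{red}), (\ref{tuck}) with $t\ge0$
as
\begin{equation}\label{La}
L_a(Z)=0,\qquad Z\succeq0 ,
\end{equation}
where $t=t(Z)$ is the first diagonal entry of~$Z$. The matrix $Z$ has order
$1+2n+2mn+2n^2$. The vector $L_a(Z)\in\R^\mu$ has polynomial length, and is
linear in $Z$ and affine in $a$, with integer coefficients of absolute value
at most~$2$.

Let $\Omega$ be the set of $Z\succeq0$ with $\tr Z\le1$, let $\Theta$ be the
set of $w\in\R^\mu$ with $\sum_j|w_j|\le1$, and let $g_a(w,Z)=w\T L_a(Z)$.
Then $R_a(Z)=\|L_a(Z)\|$. We describe $\Omega$ by the trace and all principal
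minors, and $\Theta$ by its $2^\mu$ facets. Hence, $\log D_0$ is polynomial in
$m$ and~$n$. By Proposition~\ref{p-tucker}(b), Theorem~\ref{t-chain} applies,
with an integer $p$ given by a fixed polynomial in $m$ and~$n$. Let
\[
M=(d+1)(p+2)+1 .
\]

For $k\in[d+1]$, define the game $\Gamma_k$ as follows. The density matrix
$\mathbf Z$ of the minimizer has diagonal blocks $Z_1,\ldots,Z_k$ of the order
of~$Z$. It has further diagonal entries $h$ and $s_{ij}$ for $0\le i<k$ and
$0\le j\le p$. With the convention $s_{k0}=0$, consider the homogeneous linear
inequalities
\begin{gather}
\tr\mathbf Z-Mh\le0,\qquad h-2s_{00}\le0,\label{g1}\\
-\begin{bmatrix}h&s_{i,j-1}\\s_{i,j-1}&s_{ij}\end{bmatrix}\preceq0
\qquad(0\le i<k,\ j\in[p]),\label{g2}\\
s_{i-1,p}-t(Z_i)\le0,\qquad \pm L_a(Z_i)-\1s_{i0}\le0\qquad(i\in[k]).\label{g3}
\end{gather}
Let $\Phi(\mathbf Z)$ be the block diagonal matrix of all their left-hand
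sides. The payoff in $\Gamma_k$ is $\ip Y{\Phi(\mathbf Z)}$. The first
inequality in (\ref{g1}) has the form of the extra row of von Stengel
\cite{vS}, but here $M$ is a small number that depends only on the dimensions.

\begin{theorem}\label{t-hom}
For all $a\in[-1,1]^d$, the game $\Gamma_{d+1}$ has value zero. In any min-max
strategy, let $i$ be the least index with $s_{i0}=0$. Then $i\ge1$, and $Z_i$
solves $(\ref{red})$ and $(\ref{tuck})$ with $t>0$.
\end{theorem}

\begin{proof}
Every $\Gamma_k$ has nonnegative value, because the components of both
$L_a(Z_k)$ and $-L_a(Z_k)$ are on the diagonal of $\Phi(\mathbf Z)$. For
$k=d+1$, take a solution of (\ref{chain}) and let $Z_i=z_i$, $h=1$, and
$s_{ij}=r_i^{2^j}$. The resulting block diagonal matrix has trace at most $M$
and fulfills (\ref{g1})--(\ref{g3}). Divided by its trace, it is a strategy
with $\Phi(\mathbf Z)\preceq0$. So the value is zero.

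Consequently, every min-max strategy fulfills (\ref{g1})--(\ref{g3}). By
(\ref{g1}), $h>0$ and $s_{00}>0$. Hence, $i\ge1$ and $s_{i-1,0}>0$. Then
(\ref{g2}) shows successively that $s_{i-1,1},\ldots,s_{i-1,p}$ are positive.
By (\ref{g3}), $t(Z_i)>0$ and $L_a(Z_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Write the exact dual of (\ref{P}) in the form (\ref{P}), with $-\theta$ to be
maximized, and call it $P'$. Let $P''$ be the exact dual of $P'$, with
objective variable~$\theta'$. Consider four semidefinite systems in separate
variables:
\begin{itemize}
\item[$S_1$:] $X$ is feasible for (\ref{P});
\item[$S_2$:] $\A\T y\succeq0$ and $b\T y=-1$;
\item[$S_3$:] $\theta$ is feasible for $P'$, $\theta'$ is feasible for $P''$,
and $\theta+\theta'=0$;
\item[$S_4$:] $X$ is feasible for (\ref{P}), $\theta$ is feasible for $P'$,
and $\ip CX=\theta$.
\end{itemize}
Suppose that (\ref{P}) is feasible, and use Proposition~\ref{p-ramana}. If
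(\ref{P}) is unbounded, then $P'$ and hence $S_3$ is infeasible. If (\ref{P})
has finite value $\theta^*$, then the least feasible $\theta$ is~$\theta^*$.
So $P'$ has value $-\theta^*$, and the least feasible $\theta'$ is
$-\theta^*$. In that case $S_3$ is feasible, and all its solutions have
$\theta=\theta^*$. Furthermore, the matrices $X$ in the solutions of $S_4$ are
exactly the optimal solutions of~(\ref{P}).

Bring each $S_j$ into standard form and homogenize it with its own
variable~$\tau_j$. Place the four systems in diagonal blocks of one matrix.
This gives a homogeneous system of polynomial size whose coefficients are
affine in the data. After division by a suitable constant, they lie in
$[-1,1]$. The required game is that of Theorem~\ref{t-hom} for this system.

Any min-max strategy contains a solution of the homogeneous system, together
with a reducing sequence, as in Proposition~\ref{p-tucker}(c). Every other
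solution is dominated by a multiple of this one. So each of its principal
submatrices has the largest possible rank, and the reducing sequence certifies
this. If $\tau_j=0$, it therefore certifies that $S_j$ is infeasible. If
$\tau_j>0$, then division by $\tau_j$ gives a solution of~$S_j$, in which $X$
has maximum rank for $j=1,4$. Now $S_1$ and $S_2$ give (a), $S_3$ gives (b),
and $S_4$ gives~(c).
\end{proof}

Further systems can be included in the same game. For example, the four
systems for the ordinary dual of (\ref{P}) give the duality gap. With
$\varepsilon>0$ as an extra datum, the variant of $S_4$ with
$\ip CX\ge\theta-\varepsilon$ gives an $\varepsilon$-optimal solution.

The next theorem does not use optimal strategies at all.

\begin{theorem}\label{t-value}
Form the games $\Gamma_1,\ldots,\Gamma_{d+1}$ for the homogenized constraints
$\hat\A$ of $(\ref{P})$. Let $\Gamma'_k$ be $\Gamma_k$ with the additional
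inequality $\tau\le0$ for the variable $\tau$ in the block~$Z_k$. Let $k$ be
the least index for which $\Gamma_k$ has value zero. Then $(\ref{P})$ is
feasible if and only if $\Gamma'_k$ has positive value.
\end{theorem}

\begin{proof}
The index $k$ exists by Theorem~\ref{t-hom}. Every min-max strategy of
$\Gamma_k$ has $s_{k-1,0}>0$. For $k=1$ this follows from (\ref{g1}). For
$k>1$, we could otherwise delete $Z_k$ and all $s_{k-1,j}$ and rescale, which
would show that $\Gamma_{k-1}$ has value zero. As before, it follows that
$t(Z_k)>0$ and $L_a(Z_k)=0$. By Proposition~\ref{p-tucker}(c), $\tau$ is
positive in $Z_k$ if and only if (\ref{P}) is feasible. Finally, $\Gamma'_k$
has value zero if some min-max strategy of $\Gamma_k$ has $\tau=0$, and
positive value otherwise.
\end{proof}

A semidefinite game has positive value if and only if the strict system
$Y\succ0$, $\Phi\T(Y)\succ0$ is feasible, where $\Phi\T$ is the adjoint
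of~$\Phi$. It has nonpositive value if and only if (\ref{minmax}) is feasible
with $v=0$. Hence, in the real number model of Blum, Shub, and Smale
\cite{BSS}, deciding semidefinite feasibility is polynomially equivalent to
deciding whether a game has positive value. It reduces to strict feasibility
by non-adaptive queries.

In these constructions, $d$ need only count the data entries that vary, since
Theorem~\ref{t-chain} allows any affine dependence on~$a$. Feasibility is then
decided by the signs of $s_{10},\ldots,s_{d0}$ and of the $d+1$ copies
of~$\tau$. These are $2d+1$ tests, and by Proposition~\ref{p-lower}(a) as many
as $d$ can be necessary.

\section{Discussion and related work}
\label{s-related}

The closest work is that of Elliott, Ickstadt, Theobald, and Tsigaridas
\cite{EITT}. Their game has much smaller order than ours. Its value is zero
exactly when the primal and dual SDP have optimal solutions of equal value.
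However, their equivalence leaves out SDPs with degenerate duality, such as a
positive duality gap or an unattained value. Their game also contains a
solution bound, for which they show that exponential bit size is unavoidable.
Dimou \cite{Dimou} relates games to conic programs in a more general setting,
again with an exceptional case.

For \textit{rational} data, a doubly exponential bound can be written with
polynomially many $2\times2$ blocks as in (\ref{g2}). This device goes back to
an example of Khachiyan; see \cite{Ramana,TV}. Meiburg
\cite[Proposition~1]{Meiburg} uses it to show that feasibility and strict
feasibility of rational SDPs are equivalent under many-one reductions. There,
the number of squarings depends on the encoding length, which real data do not
have. In (\ref{chain}), the number that is squared is instead supplied by the
preceding copy.

Louren\c co, Muramatsu, and Tsuchiya \cite{LMT} solve an arbitrary SDP
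completely with an oracle for SDPs that are strictly feasible on both sides.
They use a sequence of calls, each built from the solutions returned before,
as do \cite{Adler,AvS} for LPs. By Theorem~\ref{t-main} and (\ref{minmax}),
one call suffices. Other approaches obtain solutions of maximum rank as limits
of central paths \cite{dKTR,SWW}. They rely on selecting a solution in the
relative interior of a solution set, whereas our game may be solved in any
way.

Lemma~\ref{l-scales} is a quantitative form of the classical fact that the
rank of a valuation is bounded by the transcendence degree \cite{Abhyankar}.
Its proof uses the standard dimension count for algebraic dependence. Related
counts of scales appear in the rounding method of Frank and Tardos \cite{FT},
and for the minors of a matrix in the recently announced strongly polynomial
LP algorithm \cite{OAI}, as described in \cite{LTF}. The argument in
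Proposition~\ref{p-lower} is that of Hausdorff's hierarchy of differences of
closed sets. To our knowledge, the convex system (\ref{chain}) and its
consequences are new.

Our results have three limitations. They concern exact optimal strategies,
whose entries can be doubly exponentially small, and do not give a
polynomial-time algorithm for SDPs. The polynomial that defines $p$ contains
the constant of Theorem~\ref{t-qe}, which we have not evaluated. Lastly,
because of (\ref{g2}), our game is not a matrix game even when the SDP is
an~LP.

\section{Semialgebraic cones}
\label{s-cones}

Let $K\subseteq\R^n$ be a closed convex semialgebraic cone. Examples are the
cones of copositive matrices and of nonnegative polynomials of given degree.
Let $K_1=\{x\in K\mid\|x\|\le1\}$. For an $m\times n$ matrix $A$, consider
\begin{equation}\label{conic}
Ax=b,\qquad x\in K .
\end{equation}
This includes the system that asks for optimal solutions of equal value of a
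conic program and its dual. Exact certificates of infeasibility for general
cones are given by Liu and Pataki \cite{LiuP}. We need certificates that are
defined by closed conditions, and use polynomial curves.

\begin{proposition}\label{p-curve}
There are positive integers $q$ and $\ell$, which depend only on $K$ and~$m$,
such that $(\ref{conic})$ is infeasible if and only if there is a curve
$y(s)=\sum_{j=0}^\ell y_js^j$ in $\R^m$ with
\begin{equation}\label{curve}
y(s)\T(Ax-s^qb)\ge s^\ell\qquad\text{for all }x\in K_1,\ s\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
If $\bar x$ solves (\ref{conic}), then $x=s^q\bar x$ violates (\ref{curve})
for small $s>0$.

Let (\ref{conic}) be infeasible. For $0<s\le1$, let $u(s)$ be the point of
least Euclidean norm in the compact convex set $AK_1-sb$, and let
$\varphi(s)=u(s)\T u(s)$. Then $u$ is bounded, and
\[
u(s)\T(Ax-sb)\ge\varphi(s)>0\qquad(x\in K_1).
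\]
The coordinates of $u$, and $\varphi$, are semialgebraic functions of
$(A,b,s)$. For each of them, substitute the given $A$ and $b$ into the
polynomials that define its graph, and multiply those that remain nonzero. The
product is a nonzero real polynomial in two variables that vanishes on the
graph. Its degree is at most some $D$ that does not depend on $A$ and~$b$.

For $\varphi$, divide this polynomial by the largest possible power of its
second variable, and call the result~$P$. Then $P(s,0)$ is a nonzero
polynomial with $|P(s,0)|=O(\varphi(s))$. So $\varphi(s)\ge\gamma s^D$ for
some $\gamma>0$ and all small~$s$. By the theorem of Newton and Puiseux, each
coordinate of $u$ is, for small $s>0$, a convergent power series in $s^{1/k}$
for some $k\le D$. With $q=D!$, the function $u(s^q)$ is therefore a
convergent power series in~$s$. Let $\ell=qD$, and let $\tilde y(s)$ be the
part of this series of degree at most~$\ell$. The remainder is
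$O(s^{\ell+1})$, so for some $s_0\in(0,1]$,
\[
\tilde y(s)\T(Ax-s^qb)\ge\tfrac\gamma2s^\ell\qquad(x\in K_1,\ 0\le s\le s_0).
\]
Substituting $s_0s$ for $s$ and $s_0^qx$ for $x$ shows that a positive
multiple of $\tilde y(s_0s)$ fulfills~(\ref{curve}).
\end{proof}

\begin{theorem}\label{t-cones}
There are compact convex semialgebraic strategy sets, which depend only on $K$
and $m$, and a bilinear payoff that is affine in $(A,b)$, with the following
property. For all $A$ and $b$ with entries in $[-1,1]$, the game has value
zero, and every min-max strategy contains, up to a positive factor that is one
of its coordinates, a solution of $(\ref{conic})$ or a
certificate~$(\ref{curve})$.
\end{theorem}

\begin{proof}
Let $a=(A,b)$ and $d=m(n+1)$. Let $\Omega$ consist of all
$z=(t,\tau,\kappa,x,y_0,\ldots,y_\ell)$ with $\tau,\kappa\ge0$,
$t=\tau+\kappa\le1$, $x\in K_1$, and $\|y_j\|\le1$. Consider the inequalities
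\[
\pm(Ax-\tau b)\le0,\qquad
\kappa s^\ell-y(s)\T(Ax'-s^qb)\le0\quad(x'\in K_1,\ s\in[0,1]).
\]
By Proposition~\ref{p-curve}, they always have a solution in $\Omega$ with
$t>0$. In any such solution, $x/\tau$ solves (\ref{conic}) if $\tau>0$, and
$y/\kappa$ fulfills (\ref{curve}) if $\kappa>0$.

We linearize these inequalities as for polynomial games \cite{DKS}. For
$w=(v,\sigma_0,\ldots,\sigma_{\ell+q},\xi_0,\ldots,\xi_\ell)$, let
\[
g_a(w,z)=v\T(Ax-\tau b)+\kappa\sigma_\ell
-\textstyle\sum_{j=0}^\ell y_j\T(A\xi_j-\sigma_{j+q}b).
\]
Let $\Theta$ be the convex hull of two kinds of points. In the first, $v$ is a
unit coordinate vector or its negative, and the rest is zero. In the second,
$v=0$, $\sigma_j=s^j$, and $\xi_j=s^jx'$ for some $s\in[0,1]$ and $x'\in K_1$.
The set $\Theta$ contains the origin, and is compact and semialgebraic by
Carath\'eodory's theorem and Theorem~\ref{t-qe}. The inequalities state
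$R_a(z)=0$, so Theorem~\ref{t-chain} applies with some~$N$.

The minimizer now chooses $z_1,\ldots,z_{d+1}\in\Omega$ and
$r_1,\ldots,r_d\in[0,\frac12]$ with $t(z_i)\ge r_{i-1}^N$ for $i\in[d+1]$,
where $r_0=\frac12$ and $r_{d+1}=0$. The maximizer chooses probabilities
$\lambda_1,\ldots,\lambda_{d+1}$ and points $w_i\in\lambda_i\Theta$. The
payoff is
\[
\textstyle\sum_{i\in[d+1]}\bigl(g_a(w_i,z_i)-\lambda_ir_i\bigr).
\]
The payoff of a best response is $\max_i\,(R_a(z_i)-r_i)$, which is
nonnegative because $r_{d+1}=0$. By Theorem~\ref{t-chain}, the value is zero,
and the min-max strategies are the solutions of (\ref{chain}). In each of
them, the least $i$ with $r_i=0$ gives $R_a(z_i)=0$ and $t(z_i)>0$.
\end{proof}

Unlike Theorem~\ref{t-main}, this theorem makes no claim about the size of the
game. By Proposition~\ref{p-lower}(b), it is false for general closed convex
cones.

\end{document}
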